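\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defo}[theo]{Definition}
\newtheorem{rmk}[theo]{Remark}
\newtheorem{exple}[theo]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Fac}{\operatorname{Fac}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title[Finiteness of Maximal Green Sequences]{Finiteness of Maximal Green Sequences for Surfaces of Complexity at Most One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the question of Br\"ustle, Dupont and P\'erotin whether a quiver has only finitely many maximal green sequences. We prove that this is so for the quiver of every tagged triangulation of a sphere with at most four holes or a torus with one hole. The holes may be punctures or boundary components, with any number of marked points.

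This extends the finiteness theorem of Br\"ustle, Hermes, Igusa and Todorov from affine type to all skew-symmetric cluster algebras of polynomial growth, and to infinitely many mutation classes of exponential growth.

The proof attaches to a closed curve an open cone of $g$-vectors which no maximal green sequence can enter. It then uses continued fractions to show that these cones contain every direction in which $g$-vectors accumulate.
\end{abstract}

\maketitle

\section{Introduction}

Maximal green sequences were introduced by Keller as a source of quantum dilogarithm identities and of formulas for Donaldson--Thomas invariants; see the survey \cite{Kel}. They are mutation sequences which run monotonically from a seed to its shift. The exchange graph of a quiver is usually infinite, so it is not clear that there can be only finitely many of them.

This question was raised by Br\"ustle, Dupont and P\'erotin \cite{BDP}. They proved finiteness for quivers of finite type, for affine quivers and for acyclic quivers with three vertices. Br\"ustle, Hermes, Igusa and Todorov \cite{BHIT} extended the result to all quivers mutation equivalent to an affine quiver, and Garver and Serhiyenko \cite{GS} obtained finiteness for certain string algebras. Among the quivers of marked surfaces \cite{FST}, those of finite or affine type come from discs with at most two punctures and from unpunctured annuli. On the other hand, Mills \cite{Mil} showed that a maximal green sequence exists for every surface which is not closed with exactly one puncture.

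The \emph{complexity} of a marked surface of genus $g$ with $b$ boundary components and $p$ punctures is $3g-3+b+p$. Our main result, Theorem~\ref{main}, states that the quiver of any tagged triangulation of a surface of complexity at most one has only finitely many maximal green sequences. It follows that the same is true in every skew-symmetric cluster algebra of polynomial growth (Corollary~\ref{poly}). The theorem also covers the torus with one boundary component and all four-holed spheres, including the elliptic type $D_4^{(1,1)}$. These have exponential growth, and their $g$-vectors accumulate along a continuum of rays, most of them irrational. We do not settle the question for surfaces of higher complexity or for general quivers.

The background we need on cluster categories and on marked surfaces is collected in Sections~\ref{green} and~\ref{surfaces}. In Section~\ref{bricks} we attach to a closed curve $\gamma$ an infinite family of bricks, whose dimension vectors in every triangulation are the intersection numbers of $\gamma$. For unpunctured surfaces, the correspondence between closed curves and such families is studied in \cite{GLS2}. We give a direct argument which allows punctures and closed surfaces.

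In Section~\ref{cones} we use these bricks to define an open cone $\Omega_\gamma$, and show that it contains no $g$-vector occurring in a maximal green sequence. The idea of trapping maximal green sequences behind a barrier in the $g$-vector fan goes back to \cite{BHIT}, and our description of the barrier uses the language of stability from \cite{BST}. We also bound the values of $g$-vectors on submodules of the bricks by intersection numbers, approximating closed curves by twisted arcs as in \cite{Yur}. Section~\ref{finiteness} completes the proof. Its main step shows that every irrational direction lies in the cone of one of its continued fraction convergents.

\section{Maximal Green Sequences and Cluster Categories}
\label{green}

All quivers which we mutate are finite and have no loops or $2$-cycles. We work over $\mathbb{C}$, and all modules are finite dimensional. A \emph{brick} is a module whose endomorphism algebra is $\mathbb{C}$.

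\begin{defo}
Let $Q$ be a quiver with vertices $1,\dots,n$. Add a frozen vertex $k'$ and an arrow $k\to k'$ for each $k$. After a sequence of mutations at non-frozen vertices, a non-frozen vertex is \emph{green} if it receives no arrow from a frozen vertex. A \emph{maximal green sequence} is a finite sequence of mutations, each at a green vertex, after which no vertex is green.
\end{defo}

Suppose that $Q$ has a maximal green sequence, and let $W$ be a non-degenerate potential on $Q$ \cite{DWZ}. The Jacobian algebra $\Lambda$ of $(Q,W)$ is then finite dimensional \cite{BDP,Kel}. The cluster category $\C$ of $(Q,W)$ is therefore a Hom-finite $2$-Calabi--Yau triangulated category, with a cluster-tilting object $T$ whose endomorphism algebra is $\Lambda$ \cite{Ami}.

We call a cluster-tilting object \emph{reachable} if it is obtained from $T$ by mutations. Its endomorphism algebra is the Jacobian algebra of the corresponding mutation of $(Q,W)$ \cite{KY}. The indecomposable summands of reachable objects correspond bijectively to cluster variables, compatibly with mutation \cite{CKLP}. Whether modules are read as representations of a quiver or of its opposite will make no difference below.

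The following facts are taken from \cite{KR} and \cite[Section 4]{AIR}.

\begin{prop}
\label{functor}
Let $T'$ be a cluster-tilting object of $\C$ and let $H'=\Hom_{\C}(T',-)$. Then $H'$ induces an equivalence from $\C/\add T'[1]$ to the category of modules over $\End_{\C}(T')$. If $X$ is indecomposable and not in $\add T'[1]$, then $\tau H'X\cong H'(X[1])$ and
\[
\dim\Hom_{\C}(X,X[1])=2\dim\Hom(H'X,\tau H'X).
\]
\end{prop}

Each indecomposable summand $T'_k$ of a reachable object $T'$ lies in two exchange triangles
\begin{equation}
\label{triangles}
T'_k\xrightarrow{f}E_k\longrightarrow T^*_k\xrightarrow{u}T'_k[1],
\qquad
T^*_k\longrightarrow E'_k\xrightarrow{g}T'_k\xrightarrow{u'}T^*_k[1].
\end{equation}
Here $f$ and $g$ are minimal left and right approximations by the other summands of $T'$. The multiplicities of those summands in $E_k$ and $E'_k$ count the arrows at $k$ in the two directions.

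Write $H=\Hom_{\C}(T,-)$. For $\Lambda$-modules $M$ and $U$, put
\begin{equation}
\label{theta}
\theta_M(U)=\dim\Hom_\Lambda(M,U)-\dim\Hom_\Lambda(U,\tau M).
\end{equation}
This is the pairing of the $g$-vector of $M$ with the dimension vector of $U$ \cite[Proposition 2.4]{AIR}. We therefore regard $\theta_M$ as an integral linear form on $\mathbb{R}^n$. If $X\notin\add T[1]$ corresponds to a cluster variable, then $\theta_{HX}$ is the $g$-vector of that variable \cite{Pla}.

We can now state the description of maximal green sequences that we use. It combines \cite{AIR}, the appendix to \cite{Kel}, and \cite[Theorem 3.3]{DIRRT}.

\begin{theo}
\label{chains}
The maximal green sequences of $Q$ correspond bijectively to the sequences of mutations $T=T^0,T^1,\dots,T^m=T[1]$ for which the torsion classes $\T_j=\Fac HT^j$ form a strictly decreasing chain
\[
\operatorname{mod}\Lambda=\T_0\supset\T_1\supset\dots\supset\T_m=0 .
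\]
Each subcategory $\T_j\cap\T_{j+1}^{\perp}$ contains exactly one brick up to isomorphism.
\end{theo}

Here $\T^\perp$ consists of the modules receiving no non-zero map from $\T$. If $M$ is a summand of $HT^j$, then $\Hom(\T_j,\tau M)=0$ because $HT^j$ is $\tau$-rigid, and $\Hom(M,\T_j^\perp)=0$ because $M\in\T_j$. Hence
\begin{equation}
\label{signs}
\theta_M\geq 0\text{ on }\T_j,\qquad \theta_M\leq 0\text{ on }\T_j^{\perp}.
\end{equation}

\section{Marked Surfaces}
\label{surfaces}

We follow \cite{FST,FT} for marked surfaces, tagged arcs and tagged triangulations. Let $S$ be a marked surface and let $Q$ be the quiver of a tagged triangulation $\Delta=\{\delta_1,\dots,\delta_n\}$ of $S$. Changing all tags at a puncture does not alter $Q$, so we may assume that $\Delta$ comes from an ideal triangulation $\Delta^\circ$.

The quivers of closed surfaces with exactly one puncture have no maximal green sequences \cite{Lad}, and we exclude these surfaces until Section~\ref{finiteness}. Any two tagged triangulations are then connected by flips, and tagged arcs correspond bijectively to cluster variables \cite{FST,FT}. The quiver $Q$ has a maximal green sequence \cite{Mil}, so Section~\ref{green} applies.

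We write $X_\alpha$ for the object of $\C$ corresponding to a tagged arc $\alpha$. If $X_\alpha\notin\add T[1]$, which excludes only $n$ arcs, we put $\theta_\alpha=\theta_{HX_\alpha}$. We say that $\alpha$ \emph{occurs} in a maximal green sequence if $X_\alpha$ is a summand of one of the objects $T^j$ in Theorem~\ref{chains}.

If $S$ has no punctures, we take $W$ to be the sum of the $3$-cycles of the internal triangles. This potential is non-degenerate and compatible with flips \cite{Lab}, and the resulting algebras are gentle \cite{ABCP}. If $S$ has punctures, we take any non-degenerate potential. In both cases the endomorphism algebras of reachable objects are tame, where we count finite representation type as tame. In the punctured case this is \cite[Theorem 7.1]{GLS1}. We will apply the following result to these algebras.

\begin{theo}[{\cite[Theorem D]{CB}}]
\label{tame}
Over a tame algebra, all but finitely many indecomposable modules $N$ of a given dimension satisfy $\tau N\cong N$.
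\end{theo}

\begin{defo}
A \emph{curve} is a simple closed curve in the interior of $S$ which avoids the punctures and does not bound a disc with at most one puncture. Curves parallel to a boundary component are allowed. A \emph{multicurve} is a finite disjoint union of curves.
\end{defo}

For arcs or multicurves $\eta$ and $\eta'$, let $i(\eta,\eta')$ be the minimal number of interior intersection points, with tags ignored. Put
\[
I(\eta)=\bigl(i(\delta_1,\eta),\dots,i(\delta_n,\eta)\bigr).
\]

We need two standard properties of intersection numbers. First, let $\gamma$ be a curve, and suppose that a flip replaces the arc $\delta'_k$ of a tagged triangulation by $\delta^*_k$. Then the tropical Ptolemy relation
\begin{equation}
\label{ptolemy}
i(\delta'_k,\gamma)+i(\delta^*_k,\gamma)=\max\Bigl(\sum_{j\to k}i(\delta'_j,\gamma),\ \sum_{k\to j}i(\delta'_j,\gamma)\Bigr)
\end{equation}
holds, the sums being over arrows of the quiver of that triangulation \cite{FT}. Second, let $t_\zeta$ be the Dehn twist along a curve $\zeta$. For a fixed arc $\alpha$ and a fixed arc or curve $\eta$, we have
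\begin{equation}
\label{twist}
i(t_\zeta^{\,l}\alpha,\eta)=|l|\,i(\alpha,\zeta)\,i(\zeta,\eta)+O(1)
\end{equation}
as $|l|\to\infty$; compare \cite[Proposition 3.4]{FM}.

Consider the triangles \eqref{triangles} for $T'=T$. Let $b_{jk}$ be the multiplicity of $T_j$ in $E'_k$ minus its multiplicity in $E_k$. Up to an overall sign, $(b_{jk})$ is the signed adjacency matrix of $\Delta$. For $x\in\mathbb{R}^n$, define a linear form $L(x)$ by
\[
L(x)(e_k)=\tfrac12\sum_j b_{jk}x_j .
\]
For a curve $\gamma$, we abbreviate $L(I(\gamma))$ to $\theta_\gamma$.

\begin{lemma}
\label{shear}
There is a sign $\varepsilon\in\{\pm1\}$ such that $\theta_\alpha-\varepsilon L(I(\alpha))$ is bounded independently of the tagged arc $\alpha$.
\end{lemma}

\begin{proof}
Up to an overall sign, the $g$-vector of $\alpha$ is the vector of shear coordinates of an elementary lamination \cite{FT,Rea,Yur}. This lamination follows $\alpha$ except near its two ends, where it meets the boundary or spirals into a puncture. The ends make a bounded contribution to each shear coordinate.

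Consider a quadrilateral of $\Delta^\circ$ with consecutive sides $a,b,c,d$. Up to sign, the shear coordinate of its diagonal is the number of strands joining $a$ to $c$ minus the number joining $b$ to $d$. A strand cutting off a corner meets two adjacent sides. So, up to a bounded error, the shear coordinate is
\[
\pm\tfrac12\bigl(i(a,\alpha)+i(c,\alpha)-i(b,\alpha)-i(d,\alpha)\bigr).
\]

In a self-folded triangle, $\alpha$ meets the loop twice as often as the radius, up to a bounded error. The two corresponding tagged arcs both have the radius as their underlying arc. Their shear coordinates agree up to a bounded error, since one is obtained from the other by reversing the spirals at the enclosed puncture. The displayed expression is therefore the corresponding entry of $\pm L(I(\alpha))$ in all cases, with a sign depending only on orientation conventions.
\end{proof}

We will see in Proposition~\ref{bound} that $\varepsilon=1$. Our last preliminary result describes the directions in which arcs can accumulate.

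\begin{lemma}
\label{limit}
Any infinite set of tagged arcs contains a sequence $(\alpha_l)$ for which there are numbers $r_l\to\infty$ with $I(\alpha_l)/r_l\to x\neq0$. Moreover, $x$ can be taken to be a limit of positive multiples of vectors $I(\eta)$, with $\eta$ a multicurve.
\end{lemma}

\begin{proof}
Put an arc $\alpha\notin\Delta^\circ$ in minimal position with respect to $\Delta^\circ$. It is cut into two end segments and a number of segments which cut off a corner of a triangle. Record the number of segments at each corner. Only finitely many tagged arcs have given corner numbers.

The corner numbers have three properties.
\begin{enumerate}
\item[(a)] They vanish at corners adjacent to a boundary segment.
\item[(b)] For each arc of $\Delta^\circ$, the sums of the two adjacent corner numbers on its two sides differ by at most $2$.
\item[(c)] At each puncture, some corner number is zero.
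\end{enumerate}
Only (c) needs comment. If $\alpha$ ends at the puncture, then no segment cuts off the corner through which it leaves. If it does not end there and (c) fails, then the innermost segments around the puncture close up to a loop, which is impossible.

Pass to a sequence of distinct arcs for which the same corners vanish in (c). Let $r_l$ be the sum of the corner numbers of $\alpha_l$, so that $r_l\to\infty$. After passing to a subsequence, the corner numbers divided by $r_l$ converge to a non-zero point of a rational polyhedral cone $K$. This cone is defined by non-negativity, by (a), by equality in (b), and by the vanishing of the chosen corners.

An integer point of $K$ determines a disjoint union of closed curves in normal, and hence minimal, position. None of them encircles a single puncture, because of the vanishing corners. So integer points of $K$ are multicurves, and their positive multiples are dense in $K$.

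The vector $I$ is a linear function of the corner numbers, up to a bounded error in the case of arcs. This function is non-zero on $K\setminus\{0\}$, because on $K$ the weight of the loop of a self-folded triangle is twice that of its radius. The result follows.
\end{proof}

\section{Bricks Associated to Closed Curves}
\label{bricks}

Our aim in this section is to construct a family of bricks from a curve. We first do so in one convenient triangulation, and then follow the family through flips.

\begin{defo}
A curve $\gamma$ is \emph{admissible} if one of the following holds.
\begin{enumerate}
\item[(i)] Each component of $S\setminus\gamma$ contains a marked point.
\item[(ii)] The surface $S$ is an unpunctured torus with one boundary component, and $\gamma$ is parallel to the boundary.
\end{enumerate}
\end{defo}

\begin{lemma}
\label{model}
Let $\gamma$ be admissible. There is a tagged triangulation $\{\delta'_k\}$ whose Jacobian algebra has infinitely many non-isomorphic bricks $N$ with dimension vector $(i(\delta'_k,\gamma))_k$ and with $\tau N\cong N$.
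\end{lemma}

\begin{proof}
By Theorem~\ref{tame}, it is enough to find infinitely many bricks with the stated dimension vector.

In case (i), join the two sides of $\gamma$ to marked points by paths with disjoint interiors. Pushing $\gamma$ along these paths gives two loops, each an arc or a boundary segment. They bound an annulus with core $\gamma$ and with one marked point on each side. Triangulate the annulus by two arcs, and extend to a triangulation of $S$.

The curve $\gamma$ crosses each of these two arcs once and crosses no other arc, and the two arcs span a Kronecker subquiver. The Jacobian relations involve only paths of length at least two. Hence every representation supported on this subquiver is a module, and we take the indecomposable ones of dimension vector $(1,1)$.

In case (ii), let $e$ be a loop parallel to the boundary and based at a marked point. It is an arc or a boundary segment. Triangulate the torus that it cuts off by arcs $1,2,3,4$, with triangles $(1,2,3)$, $(1,2,4)$ and $(3,4,e)$, and extend to $S$. Then $\gamma$ crosses each of $1,2,3,4$ twice and crosses no other arc. With suitable labels, the arrows between these vertices are
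\[
x,y\colon1\to2,\quad p\colon2\to3,\quad q\colon3\to1,\quad r\colon2\to4,\quad s\colon4\to1,\quad c\colon3\to4 .
\]
The relations among these arrows say that two consecutive arrows of the cycle $x,p,q$, or of the cycle $y,r,s$, compose to zero.

For $\mu\in\mathbb{C}$, let $N_\mu$ have basis $v_0,\dots,v_7$, placed at the vertices $3,1,2,3,4,1,2,4$ respectively. The arrows act by
\[
v_0\xmapsto{q}v_1\xmapsto{y}v_2\xmapsto{p}v_3\xmapsto{c}v_4\xmapsto{s}v_5\xmapsto{x}v_6\xmapsto{r}v_7,
\qquad v_0\xmapsto{c}\mu v_7,
\]
and by zero on all other basis vectors. The relations hold, and $v_0$ generates $N_\mu$.

A homomorphism $N_\mu\to N_\nu$ sends $v_0$ to some $av_0+bv_3$. Since $qv_3=0$, it sends $v_7$ to $av_7$. Applying $c$ to $v_0$ gives $a\mu v_7=a\nu v_7+bv_4$. Thus $b=0$, and $a=0$ unless $\mu=\nu$. So the $N_\mu$ are pairwise non-isomorphic bricks.
\end{proof}

The next computation is of the kind used to study denominators in \cite{BMR}.

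\begin{lemma}
\label{exchange}
Let $R\in\C$ be indecomposable, with $R[1]\cong R$ and $\dim\End_{\C}(R)=2$. Put $d(X)=\dim\Hom_{\C}(X,R)$. Let $T'$ be reachable and let $N=\Hom_{\C}(T',R)$. Then $N$ is a non-simple brick with $\tau N\cong N$. Moreover, in the notation of \eqref{triangles},
\begin{align}
d(T'_k)+d(T^*_k)&=\max\bigl(d(E_k),d(E'_k)\bigr),\label{max}\\
\dim\Hom(N,S_k)-\dim\Hom(S_k,N)&=\tfrac12\bigl(d(E'_k)-d(E_k)\bigr),\label{half}
\end{align}
where $S_k$ is the simple module at $k$.
\end{lemma}

\begin{proof}
The object $R$ is not rigid, so it does not lie in $\add T'[1]$. Proposition~\ref{functor} gives $\tau N\cong N$ and $2\dim\End(N)=\dim\Hom_{\C}(R,R[1])=2$. The almost split sequence ending in $N$ is a non-split self-extension. Since the quiver has no loops, $N$ is not simple.

Put $h=\dim\Hom(N,S_k)$ and $h'=\dim\Hom(S_k,N)$. Applying $\Hom_{\C}(-,R)$ to the first triangle in \eqref{triangles} gives an exact sequence
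\begin{multline*}
\Hom(T'_k[1],R)\xrightarrow{u^*}\Hom(T^*_k,R)\longrightarrow\Hom(E_k,R)\\
\xrightarrow{f^*}\Hom(T'_k,R)\xrightarrow{u[-1]^*}\Hom(T^*_k[-1],R).
\end{multline*}
There is no loop at $k$, so every radical map from $T'_k$ to $\add T'$ factors through $f$. The cokernel of $f^*$ is thus the part of the top of $N$ at $k$, and $u[-1]^*$ has rank $h$. Since $R[1]\cong R$, the map $u^*$ has the same rank. Counting dimensions, we obtain
\[
d(T'_k)+d(T^*_k)=d(E_k)+2h .
\]

For the second triangle, the kernel of $g^*\colon\Hom(T'_k,R)\to\Hom(E'_k,R)$ is the part of the socle of $N$ at $k$. The same argument gives
\[
d(T'_k)+d(T^*_k)=d(E'_k)+2h' .
\]
Subtracting these equations proves \eqref{half}. A non-simple brick cannot have $S_k$ as both a quotient and a submodule. So one of $h,h'$ is zero, and \eqref{max} follows.
\end{proof}

\begin{prop}
\label{family}
Let $\gamma$ be admissible. There is an infinite set $\N_\gamma$ of pairwise non-isomorphic non-simple bricks over $\Lambda$ such that each $N\in\N_\gamma$ has the following properties.
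\begin{enumerate}
\item[(i)] The dimension vector of $N$ is $I(\gamma)$, and $\theta_N=\theta_\gamma$. In particular, $\theta_\gamma$ is integral.
\item[(ii)] If $0\neq U\subsetneq N$ is a submodule, then $\theta_\gamma(U)\leq-1$ and $\theta_\gamma(N/U)\geq1$.
\item[(iii)] If $U\subseteq N$ is a submodule and $\alpha$ is a tagged arc with $X_\alpha\notin\add T[1]$, then $\theta_\alpha(U)\leq i(\alpha,\gamma)$ and $\theta_\alpha(N/U)\geq-i(\alpha,\gamma)$.
\end{enumerate}
\end{prop}

\begin{proof}
Lift the bricks of Lemma~\ref{model} to indecomposable objects $R$ of $\C$. By Proposition~\ref{functor}, each $R$ satisfies the hypotheses of Lemma~\ref{exchange}. Let $\N_\gamma$ consist of the modules $N=HR$. They are pairwise non-isomorphic non-simple bricks with $\tau N\cong N$.

The equality
\begin{equation}
\label{homs}
\dim\Hom_{\C}(X_\alpha,R)=i(\alpha,\gamma)
\end{equation}
holds for the arcs $\alpha$ of the triangulation in Lemma~\ref{model}. By \eqref{ptolemy} and \eqref{max}, its two sides obey the same recursion under flips. It therefore holds for all tagged arcs. This gives the dimension vector of $N$, and \eqref{half} then gives $\theta_N=\theta_\gamma$. So (i) holds.

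Let $0\neq U\subsetneq N$. As $N$ is a brick, we have $\Hom(N,U)=0$ and $\Hom(N/U,N)=0$. The inclusion $U\to N$ and the projection $N\to N/U$ are non-zero. Since $\tau N\cong N$, part (ii) follows from \eqref{theta}.

Finally, let $M=HX_\alpha$. The functor $H$ is full, so
\[
\theta_\alpha(U)\leq\dim\Hom(M,U)\leq\dim\Hom(M,N)\leq\dim\Hom_{\C}(X_\alpha,R).
\]
Similarly,
\[
-\theta_\alpha(N/U)\leq\dim\Hom(N/U,\tau M)\leq\dim\Hom(N,\tau M)\leq\dim\Hom_{\C}(R,X_\alpha[1]).
\]
The last number equals $\dim\Hom_{\C}(X_\alpha,R)$, by the $2$-Calabi--Yau property and the isomorphism $R[1]\cong R$. Now (iii) follows from \eqref{homs}.
\end{proof}

\section{Cones Avoided by Maximal Green Sequences}
\label{cones}

Throughout this section $\gamma$ is an admissible curve. We begin by passing from arcs to curves in Proposition~\ref{family}(iii).

\begin{prop}
\label{bound}
The sign $\varepsilon$ in Lemma~\ref{shear} is $1$. For every curve $\zeta$, every $N\in\N_\gamma$ and every submodule $U\subseteq N$, we have
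\[
\theta_\zeta(U)\leq i(\zeta,\gamma)\qquad\text{and}\qquad\theta_\zeta(N/U)\geq-i(\zeta,\gamma).
\]
\end{prop}

\begin{proof}
Choose an arc $\alpha$ with $c=i(\alpha,\zeta)>0$, and let $\alpha_l=t_\zeta^{\,l}\alpha$. By \eqref{twist} and Lemma~\ref{shear},
\[
\frac{\theta_{\alpha_l}}{lc}\longrightarrow\varepsilon\theta_\zeta,
\qquad
\frac{i(\alpha_l,\gamma)}{lc}\longrightarrow i(\zeta,\gamma)
\qquad(l\to\infty).
\]
Proposition~\ref{family}(iii) therefore gives the required inequalities with $\varepsilon\theta_\zeta$ in place of $\theta_\zeta$.

Now take $\zeta=\gamma$ and $0\neq U\subsetneq N$, which is possible as $N$ is not simple. We obtain $\varepsilon\theta_\gamma(U)\leq0$, while $\theta_\gamma(U)<0$ by Proposition~\ref{family}(ii). Hence $\varepsilon=1$.
\end{proof}

\begin{defo}
Let $\Omega_\gamma$ be the set of linear forms $\theta$ on $\mathbb{R}^n$ such that
\[
\theta(U)<0<\theta(N/U)
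\]
for all $N\in\N_\gamma$ and all submodules $0\neq U\subsetneq N$.
\end{defo}

Only finitely many dimension vectors are involved in this definition, so $\Omega_\gamma$ is an open cone. It contains $\theta_\gamma$ by Proposition~\ref{family}(ii). Notice that we do not require $\theta(N)=0$.

\begin{prop}
\label{avoid}
If $\theta_\alpha\in\Omega_\gamma$, then $\alpha$ does not occur in any maximal green sequence of $Q$.
\end{prop}

\begin{proof}
Suppose that $X_\alpha$ is a summand of $T^s$, in the notation of Theorem~\ref{chains}. Since $\N_\gamma$ is infinite, we can choose $N\in\N_\gamma$ lying in none of the subcategories $\T_j\cap\T_{j+1}^\perp$.

Let $U_j$ be the torsion submodule of $N$ with respect to $\T_j$. Then $U_0=N$ and $U_m=0$. By the choice of $N$, we never have both $U_j=N$ and $U_{j+1}=0$. So there is some $j$ with $0\neq U_j\subsetneq N$.

If $s\leq j$, then $U_j\in\T_j\subseteq\T_s$, and \eqref{signs} gives $\theta_\alpha(U_j)\geq0$. If $s\geq j$, then $N/U_j\in\T_j^\perp\subseteq\T_s^\perp$, and \eqref{signs} gives $\theta_\alpha(N/U_j)\leq0$. In either case $\theta_\alpha\notin\Omega_\gamma$.
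\end{proof}

This already limits twisting, whatever the complexity of the surface.

\begin{coro}
Let $\alpha$ be a tagged arc crossing the admissible curve $\gamma$. Only finitely many of the arcs $t_\gamma^{\,l}\alpha$, $l\in\mathbb{Z}$, occur in maximal green sequences of $Q$.
\end{coro}

\begin{proof}
By \eqref{twist}, Lemma~\ref{shear} and Proposition~\ref{bound}, the directions of their $g$-vectors tend to that of $\theta_\gamma$ as $|l|\to\infty$. This direction lies in the open cone $\Omega_\gamma$, so Proposition~\ref{avoid} applies.
\end{proof}

\begin{exple}
Let $S$ be an annulus with one marked point on each boundary component, so that $Q$ is the Kronecker quiver. Let $\gamma$ be the core. The bricks in $\N_\gamma$ have a simple top $S_1$ and a simple socle $S_2$, and $\Omega_\gamma$ is the quadrant $\theta(S_2)<0<\theta(S_1)$. The $g$-vectors $(l+1,-l)$ and $(l,-l-1)$ with $l\geq1$ all lie in it. The remaining four $g$-vectors are those which occur in the unique maximal green sequence.
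\end{exple}

\section{The Finiteness Theorem}
\label{finiteness}

We now assume that $S$ has complexity at most one. Counting punctures and boundary components as holes, $S$ is a sphere with at most four holes or a torus with one hole. The once-punctured torus remains excluded until Theorem~\ref{main}. Every curve on $S$ is admissible: on a sphere each side of a curve contains a hole, and on the torus a curve is either non-separating or parallel to the boundary.

Let $\mathcal{B}$ be the finite set of curves parallel to a boundary component. These are disjoint from all curves. If the complexity is less than one, there are no other curves.

If the complexity is one, the other curves are indexed by their slopes, that is, by the primitive vectors $w\in\mathbb{Z}^2$ up to sign \cite{FM}. We use the same letter for a primitive vector and its curve. Then
\begin{equation}
\label{det}
i(w,w')=\kappa\,|\det(w,w')|,
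\end{equation}
where $\kappa=1$ for the torus and $\kappa=2$ for the sphere.

For each arc $\delta_k$ there is a vector $u_k\in\mathbb{Z}^2$ such that $i(\delta_k,w)=|\det(u_k,w)|$ for all primitive $w$. It is zero if the arc can be pushed into a neighbourhood of a hole. It is twice a primitive vector for the remaining loops on the sphere, and it is primitive otherwise. The vectors $u_k$ span $\mathbb{R}^2$, because every curve meets $\Delta$. For $v\in\mathbb{R}^2$, we define
\[
I(v)=\bigl(|\det(u_k,v)|\bigr)_k,\qquad\theta_v=L(I(v)).
\]
This agrees with our earlier notation when $v$ is primitive.

A multicurve consists of copies of curves in $\mathcal{B}$ together with parallel copies of at most one other curve. So its intersection vector has the form
\begin{equation}
\label{form}
x=\sum_{\beta\in\mathcal{B}}c_\beta I(\beta)+I(v),\qquad c_\beta\geq0,\quad v\in\mathbb{R}^2,
\end{equation}
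where the last term is omitted if the complexity is less than one. All terms have non-negative entries, each $I(\beta)$ is non-zero, and $I(v)$ vanishes only for $v=0$. Hence bounded $x$ have bounded $c_\beta$ and $v$, and the vectors \eqref{form} form a closed cone.

The following result is the main step of the proof.

\begin{prop}
\label{cover}
For every non-zero vector $x$ of the form \eqref{form}, there is a curve $\gamma$ with $L(x)\in\Omega_\gamma$.
\end{prop}

\begin{proof}
By Proposition~\ref{bound}, if $\beta\in\mathcal{B}$ and $\gamma$ is any curve, then $\theta_\beta$ is non-positive on submodules and non-negative on quotients of the bricks in $\N_\gamma$. So adding a non-negative multiple of $\theta_\beta$ preserves $\Omega_\gamma$. There are three cases.

\emph{Case 1: the term $I(v)$ is zero or absent.} Some $c_\beta$ is positive, and we take $\gamma=\beta$.

\emph{Case 2: $v$ is a positive multiple of a primitive vector $w$.} We take $\gamma=w$.

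\emph{Case 3: $v$ has irrational slope.} It is enough to find $\gamma$ with $\theta_v\in\Omega_\gamma$. The vector $v$ lies on none of the lines spanned by the non-zero $u_k$. So it lies in an open sector $C\subset\mathbb{R}^2$ on which the map $z\mapsto\theta_z$ is linear.

Two sufficiently late consecutive convergents of the slope of $v$ give primitive vectors $w,w'\in C$ with
\[
|\det(w,w')|=1,\qquad v=aw+bw',\qquad a,b>0 .
\]
We have $a\neq b$, since $v$ has irrational slope. After interchanging $w$ and $w'$ if necessary, we may assume that $a>b$. We claim that $\theta_v\in\Omega_w$.

Let $N\in\N_w$ and let $0\neq U\subsetneq N$. For large integers $j$, the primitive vector $z=jw'-w$ lies in $C$, because $C$ is an open sector containing $w'$. Thus $\theta_z=j\theta_{w'}-\theta_w$. By \eqref{det} we have $i(z,w)=\kappa j$, and Proposition~\ref{bound} gives
\[
j\theta_{w'}(U)-\theta_w(U)\leq\kappa j,
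\qquad
j\theta_{w'}(N/U)-\theta_w(N/U)\geq-\kappa j .
\]
By Proposition~\ref{family}(ii), $\theta_w(U)\leq-1$ and $\theta_w(N/U)\geq1$. It follows that $\theta_{w'}(U)<\kappa$ and $\theta_{w'}(N/U)>-\kappa$. The form $\theta_{w'}$ is integral and $\kappa\leq2$, so
\[
\theta_{w'}(U)\leq1,\qquad\theta_{w'}(N/U)\geq-1 .
\]
Since $\theta_v=a\theta_w+b\theta_{w'}$, we conclude that
\[
\theta_v(U)\leq-a+b<0,\qquad\theta_v(N/U)\geq a-b>0 .
\]
This proves the claim.
\end{proof}

\begin{theo}
\label{main}
Let $Q$ be the quiver of a tagged triangulation of a marked surface of complexity at most one. Then $Q$ has only finitely many maximal green sequences.
\end{theo}

\begin{proof}
The once-punctured torus has no maximal green sequences, so we may assume that $S$ is not this surface.

Suppose that infinitely many tagged arcs occur in maximal green sequences of $Q$. By Lemma~\ref{limit}, there is a sequence $(\alpha_l)$ of such arcs, and there are numbers $r_l\to\infty$, with $I(\alpha_l)/r_l\to x\neq0$. The limit $x$ has the form \eqref{form}, since these vectors form a closed cone.

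By Proposition~\ref{cover}, there is a curve $\gamma$ with $L(x)\in\Omega_\gamma$. By Lemma~\ref{shear} and Proposition~\ref{bound}, we have $\theta_{\alpha_l}/r_l\to L(x)$. As $\Omega_\gamma$ is an open cone, it contains $\theta_{\alpha_l}$ for large $l$. This contradicts Proposition~\ref{avoid}.

Thus only finitely many tagged arcs occur, and they form only finitely many triangulations. By Theorem~\ref{chains}, a maximal green sequence is determined by the triangulations through which it passes, and it passes through none of them twice. The theorem follows.
\end{proof}

\begin{coro}
\label{poly}
Let $Q$ be a connected quiver whose cluster algebra has polynomial growth. Then $Q$ has only finitely many maximal green sequences.
\end{coro}

\begin{proof}
By the classification in \cite{FSTT}, $Q$ is of finite or affine type, or has two vertices, or comes from a once-punctured annulus or an unpunctured pair of pants. The first three cases are covered by \cite{BDP,BHIT}. The last two surfaces have complexity zero, so Theorem~\ref{main} applies.
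\end{proof}

\begin{rmk}
Sections~\ref{bricks} and~\ref{cones} place no bound on the complexity. The bound is used only in this section, to describe all multicurves and to ensure that neighbouring slopes meet at most twice. In higher complexity, the same argument proves finiteness for any quiver such that the cones $\Omega_\gamma$ contain $L(x)$ for all the limits $x$ in Lemma~\ref{limit}. We do not claim that this condition holds in general.
\end{rmk}

\end{document}
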